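# Treatment-induced aggregation of tumour cells: A global threshold for the nonlinear volume-filling chemotaxis model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almeida et al. described glioblastoma cultures under chemotherapy by a volume-filling chemotaxis system with logistic growth. They computed the chemosensitivity $B^c$ at which the homogeneous state becomes linearly unstable. We study the corresponding nonlinear threshold $B^g$, below which every solution in every domain becomes homogeneous. We prove explicit bounds $B_-\le B^g\le B_+$ for all squeezing exponents and all positive growth rates. Below $B_-$ solutions converge exponentially, and above $B_+$ stationary aggregates exist in suitable domains. We show that $B^g=B^c$ if and only if the parameters satisfy one explicit relation, and that $B^g=B_+$ on an open set of parameters. For the two untreated parameter sets of Almeida et al., the bounds locate $B^g$ to within one per cent.

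## 1 Introduction

Glioblastoma cells grown in three-dimensional scaffolds gather into aggregates, which become more compact when the drug Temozolomide is added. Almeida, Estrada-Rodriguez, Oliver, Peurichard, Poulain and Vallette [1] proposed a mechanical explanation, based on the volume-filling models of [15, 16]: the drug makes it easier for cells to squeeze into crowded regions. Their main theorems give the critical chemosensitivity $B^c$ for linear instability of the homogeneous state. A treatment, however, is applied to aggregates that have already formed, and linearisation does not say whether these can survive below $B^c$.

From a mathematical viewpoint, the model with rigid cells has mostly been studied near or above $B^c$. Ma, Ou and Wang [12] proved global stability without chemotaxis and constructed patterns above the linear threshold; global bifurcation is treated in [13]. Ma, Hu, Tao and Tong [11] excluded small patterns below $B^c$ on an interval, and asked whether large ones exist. Han, Li, Tao and Ma [7] found such patterns by weakly nonlinear expansions and simulations.

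The closest global results concern the Keller–Segel system with logistic growth and no volume filling. He and Zheng [8] and Xiang [17] combined a logarithmic entropy with the $L^2$ norm of the signal. In the notation of Section 2, they obtained convergence for $B<4\sqrt r/K$. For that system this bound meets the linear threshold when $r=1$. Their computation also applies to the present model, where it always falls short of $B^c$. Chen, Ruau and Shen [3] recently used weighted entropies to obtain sufficient conditions for other nonlinear sensitivities.

In this paper we approach the nonlinear threshold from both sides. For the lower bound we keep the entropy method, but add the Dirichlet energy of the signal and match the weights to the squeezing probability. For rigid cells this raises the bound to $4+4\sqrt r/K$. For the upper bound we construct steady states on dumbbell-shaped domains, whose use for creating patterns goes back to Matano [14] and Hale and Vegas [6]. An entropy built from these steady states then shows that the upper bound is exact on an open set of parameters.

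The model is recalled in Section 2 and the results are stated in Section 3. Section 4 compares them with the linear theory, and Section 5 discusses open questions. The proofs are in Appendices A to C.

## 2 Mathematical model

We use the dimensionless model of [1], with the crowding capacity normalised to $1$.

**Cell mechanical properties.** For a squeezing exponent $\gamma\ge1$, let
$$q(u)=1-u^\gamma,\qquad D(u)=q-uq'=1+(\gamma-1)u^\gamma,\qquad \phi(u)=uq(u).$$
Rigid cells correspond to $\gamma=1$ and semi-elastic cells to $\gamma>1$.

**Complete PDE system.** In a smooth bounded connected domain $\Omega\subset\mathbb R^n$, the cell density $u$ and the chemoattractant $c$ solve
$$\begin{cases}\partial_tu=\nabla\cdot\big(D(u)\nabla u-B\phi(u)\nabla c\big)+f(u),\qquad f(u)=ru(1-u/K),\\ \zeta\partial_tc=\Delta c+u-c,\end{cases}\tag{1}$$
with homogeneous Neumann conditions. Here $B,r,\zeta>0$, and $K\in(0,1)$ is the carrying capacity. We write $\rho=\sqrt r/K$.

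**Treatment dynamics.** In part **P1** there is no drug and $\gamma=1$. In part **P2** the exponent in (1) is $\gamma(M)=1+(\bar\gamma-1)M$, with $\bar\gamma\ge1$. The drug concentration $M\ge0$ solves a Neumann heat equation, so it converges uniformly to its mean $M_s$. We omit the consumption term of [1], since $(K,K,M_s)$ is a steady state only in its absence. In **P2**, all thresholds are evaluated at $\gamma=\gamma(M_s)$.

**Solutions.** By a solution we mean a global classical solution with smooth initial data satisfying $0<u_0<1$ on $\overline\Omega$ and $c_0\ge0$. For the existence theory we refer to [2, 16]. Since $\phi(0)=\phi(1)=f(0)=0>f(1)$, the maximum principle gives $0<u\le1$ on $\overline\Omega$ at all times.

## 3 Nonlinear stability analysis and pattern formation

### 3.1 The thresholds

Fix $n\ge2$ and the parameters other than $B$. The *global threshold* $B^g$ is the supremum of all $B_0$ with the following property: if $B<B_0$, then every solution in every domain converges uniformly to $(K,K)$.

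Define
$$b(u)=\frac{\big(\sqrt{D(u)}+\rho u\big)^2}{\phi(u)},\qquad B_-=\min_{0<u<1}b(u).$$
The critical chemosensitivity of [1] is the value of the same function at the carrying capacity:
$$B^c=b(K)=\frac{D(K)+r+2\sqrt{rD(K)}}{K(1-K^\gamma)}.$$

Let $\langle k\rangle(u)=\int_0^1k(K+\theta(u-K))\,d\theta$ denote the mean of a function $k$ between $K$ and $u$. For $0<u<1$ and $0<m<\min\{\phi(K),\phi(u)\}$, set
$$E(u,m)=\Big\langle\frac{D}{\phi-m}\Big\rangle(u)+\frac{ru}{Km},\qquad B_+=\min_{u,m}E(u,m).$$
Concavity of $\phi$ ensures that $\phi>m$ between $K$ and $u$. The function $1/(\phi-m)$ is not integrable near a zero of $\phi-m$. Hence, by Fatou's lemma, $E$ tends to infinity at the boundary of its domain, and the minimum is attained.

### 3.2 Return to the homogeneous state

Our first theorem holds for initial data of any size and for any initial distribution of the drug.

**Theorem 3.1.** *Let $n\ge1$ and $B<B_-$. For every solution of **P1** or **P2** there are $C,\delta>0$ such that*
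$$\|u(t)-K\|_\infty+\|c(t)-K\|_\infty\le Ce^{-\delta t}.$$
*For $\gamma=1$ we have $B_-=4+4\sqrt r/K$.*

*Proof.* See Appendix A. ∎

### 3.3 Formation of aggregates

**Theorem 3.2.** *Let $n\ge2$ and $B>B_+$. There is a smooth bounded connected domain in which (1), with constant exponent $\gamma$, has a non-constant steady state with $0<u<1$.*

*Proof.* See Appendix B. ∎

The next theorem identifies exactly when the criterion of [1] describes the nonlinear system.

**Theorem 3.3.** *For all parameters,*
$$B_-\le B^g\le B_+\le B^c.$$
*Moreover, $B^g=B^c$ if and only if*
$$\sqrt{\frac r{D(K)}}=\Big(\frac\phi D\Big)'(K).\tag{2}$$
*If (2) holds, the four numbers coincide. If it fails, then $B_+<B^c$, and there is also a ball carrying non-constant steady states for all $B<B^c$ close to $B^c$.*

*Proof.* See Appendix B. ∎

**Remark 3.1.** For rigid cells, (2) reads $2K+\sqrt r=1$, and
$$B^c-B_-=\frac{(1-2K-\sqrt r)^2}{K(1-K)}.$$
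On this curve the question of [11] has a negative answer in every dimension. Off the curve, patterns below $B^c$ exist in every dimension $n\ge2$.

### 3.4 Exact value of the threshold

Let $(u_*,m_*)$ minimise $E$, and put
$$s_*=\frac{\sqrt D}{\phi-m_*},\qquad X(u)=m_*\langle s_*^2\rangle(u),\qquad Y(u)=\frac{ru}{Km_*}.$$

**Theorem 3.4.** *Suppose that $m_*^2s_*(u_*)^2\ge r(1-u_*/K)$ and that*
$$\big(\sqrt X-\sqrt Y\big)^2\le E(\cdot,m_*)-B_+\le\big(\sqrt X+\sqrt Y\big)^2\quad\text{between $K$ and $u_*$.}\tag{3}$$
*Then $B^g=B_+$, and the conclusion of Theorem 3.1 holds for all $B<B_+$.*

*These hypotheses hold in a neighbourhood of every triple $(\gamma,K,r)$ that satisfies (2) and has either $r\le1/9$, or $\gamma=1$ and $r<1/4$.*

*Proof.* See Appendix C. ∎

Such triples exist for every $\gamma$ and every $r\le1/9$, because $\sqrt D\,(\phi/D)'$ equals $1$ at $0$ and is negative at $1$.

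### 3.5 Effect of the treatment

**Corollary 3.5.** *Both $B_-$ and $B_+$ decrease strictly with $\gamma$. So does $B^g$ within the region covered by Theorem 3.4.*

*Proof.* For fixed $u$, the function $\phi$ increases strictly with $\gamma$, while $D/\phi=u^{-1}\big(1+\gamma/(u^{-\gamma}-1)\big)$ decreases. Hence $b=(\sqrt{D/\phi}+\rho u/\sqrt\phi)^2$ and $D/(\phi-m)=(D/\phi)/(1-m/\phi)$ decrease strictly, and the domain of $E$ grows. Both minima are attained, which gives the claim. ∎

## 4 Comparison with the linear stability analysis

We evaluate the bounds for the two untreated parameter sets of [1]. For $\gamma=1$ and $m=19/400$ we have $\phi(y)-m=(y-0.05)(0.95-y)$, so $E$ is elementary. Taking $u=0.3$ for the first set and $u=0.45$ for the second gives the following values.

| $(K,r)$ | $4\sqrt r/K$ | $B_-$ | upper bound for $B_+$ | $B^c$ |
|---|---|---|---|---|
| $(0.5,\,0.1)$ | $2.529\ldots$ | $6.529\ldots$ | $\frac{50}9\log\frac{13}5+\frac{24}{19}<6.58$ | $6.929\ldots$ |
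| $(0.1,\,0.05)$ | $8.944\ldots$ | $12.944\ldots$ | $\frac{200}{63}\log\frac{68}5+\frac{90}{19}<13.03$ | $16.635\ldots$ |

In both cases $B^g$ is determined to within one per cent. In the second case the linear criterion overestimates it by more than $27\%$. For that set, [1] reports a simulation without patterns at chemosensitivity $10$. Theorem 3.1 proves this outcome for all initial data and all domains.

For the first set with $\gamma=5$, we have $B_+\le B^c<3.92$. Therefore, when $3.92<B<6.52$, an untreated culture becomes homogeneous in every domain, while a treated one has stationary aggregates in a suitable domain.

## 5 Discussion of results and perspectives

The linear threshold is the global one only on the surface (2). Elsewhere, stationary aggregates can coexist with a linearly stable homogeneous state. The treatment lowers both bounds on the global threshold, which supports, at the nonlinear level, the conclusion of [1] that elastic cells aggregate more easily.

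We have not determined $B^g$ outside the hypotheses of Theorem 3.4, and the neighbourhoods in that theorem are not quantified. The threshold of a prescribed domain may exceed $B^g$. The stability of the steady states of Theorem 3.2 is open. It would also be useful to treat a drug that stops proliferation completely, which corresponds to $r=0$.

## Appendix A. Global stability

**A convexity inequality.** Writing $x=(\gamma-1)u^\gamma\le\gamma-1$, we find
$$u^2(DD''-D'^2)=\gamma x(\gamma-1-x)\ge0.$$
Thus $D$ is log-convex and $\sqrt D$ is convex on $[0,1]$. Since $q$ is concave, the function
$$L(y,\sigma)=2\sigma\big(\sqrt{D(y)}+\rho y\big)-q(y)\sigma^2$$
is convex in $y$ for each $\sigma>0$.

The maximum of $L$ over $\sigma$ is $yb(y)$, attained at $\sigma_y=(\sqrt{D(y)}+\rho y)/q(y)$. So for $a\in(0,1)$, the function $L(\cdot,\sigma_a)$ touches $yb(y)$ from below at $a$, and the two have the same tangent there. By convexity,
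$$L(y,\sigma_a)\ge yb(a)+ab'(a)(y-a),\qquad 0\le y\le1.\tag{4}$$
In particular, every critical point of $b$ is a global minimum.

**The Lyapunov functional.** Let $\sigma$ be a piecewise continuous function on $(0,1]$, bounded between two positive constants. Define
$$s(y)=\frac{\sigma(y)}y,\qquad \xi(u)=\int_K^us^2,\qquad P=2s\sqrt D-\phi s^2,$$
$$\bar\sigma(u)=\big(Ku\langle s^2\rangle(u)\big)^{1/2},\qquad g(u)=2\rho(u-K)\bar\sigma(u).$$
Since $\langle y^{-2}\rangle(u)=1/(Ku)$, the number $\bar\sigma^2$ is a weighted mean of $\sigma^2$. We also have
$$g^2=-4\xi f,\qquad P+2\rho\sigma=L(y,\sigma(y))/y.$$

**Lemma A.1.** *Suppose that $B_0>0$ and that a locally Lipschitz function $Q$ on $(0,1]$ satisfies*
$$B_0-P\le Q'\le B_0+\phi s^2\ \ \text{a.e.},\qquad |Q|\le|g|.\tag{5}$$
*Then the conclusion of Theorem 3.1 holds for all $B<B_0$.*

*Proof.* Let $G(u)=\int_K^u\xi\ge0$ and
$$\mathcal E(t)=\int_\Omega G(u)+\frac{\zeta BB_0}2\int_\Omega|\nabla c|^2.$$
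Assume first that the exponent is constant. We test the two equations in (1) with $\xi(u)$ and $-BB_0\Delta c$, and use $\int Q'(u)\nabla u\cdot\nabla c=-\int Q(u)\Delta c$. This gives
$$\begin{aligned}\mathcal E'={}&\int_\Omega\Big[-s^2D|\nabla u|^2+B(B_0+\phi s^2-Q')\nabla u\cdot\nabla c-BB_0|\nabla c|^2\Big]\\&+\int_\Omega\Big[-BB_0|\Delta c|^2-BQ\Delta c-\frac{g^2}4\Big].\end{aligned}$$
By (5), $0\le B_0+\phi s^2-Q'\le2s\sqrt D$. With $\theta=B/B_0<1$, Young's inequality in each bracket yields
$$\mathcal E'\le-(1-\sqrt\theta)\int_\Omega\big(s^2D|\nabla u|^2+BB_0|\nabla c|^2\big)-\frac{1-\theta}4\int_\Omega g^2.\tag{6}$$

In **P2** we use the functional associated with $\gamma(M_s)$. The actual coefficients $D$ and $q$ differ from their limits by $o(1)$ as $t\to\infty$, uniformly in $x$ and $u\in[0,1]$. Since $us^2=\sigma s$, the additional terms in $\mathcal E'$ are bounded by $o(1)\int(s^2|\nabla u|^2+|\nabla c|^2)$. They are absorbed by (6) for large $t$. In both cases there is therefore $\delta_1>0$ such that, for large $t$,
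$$\mathcal E'\le-\delta_1\int_\Omega\big((u-K)^2+|\nabla c|^2\big).\tag{7}$$

Because $0<u\le1$, heat semigroup estimates bound $\nabla c$ uniformly. Hence $u$ is a bounded solution of a uniformly parabolic equation in divergence form, with bounded data and zero flux. Such solutions are uniformly Hölder continuous on $\overline\Omega\times[1,\infty)$ [10, Chapter V].

By (7), $(u-K)^2$ is integrable over $\Omega\times(1,\infty)$, so $u\to K$ uniformly. For large $t$, then, $G(u)$ is comparable to $(u-K)^2$, and (7) gives exponential decay of $\mathcal E$. Interpolation with the Hölder bound gives exponential decay of $\|u-K\|_\infty$. The comparison principle transfers it to $c$. ∎

**Proof of Theorem 3.1.** Let $a$ minimise $b$, and take $\sigma\equiv\sigma_a$. By (4), $B_--P\le2\rho\sigma_a=g'$. Therefore
$$Q(u)=\int_K^u\max\{B_--P,0\}$$
satisfies (5) with $B_0=B_-$, and Lemma A.1 applies.

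For $\gamma=1$, the inequality $\big((1-u)+(1+\rho)u\big)^2\ge4(1+\rho)u(1-u)$ is sharp. Hence $B_-=4(1+\rho)$. ∎

## Appendix B. Existence of aggregates

### Proof of Theorem 3.2

**Change of unknown.** Choose $(a,m)$ with $a\ne K$ and $E(a,m)<B$. Put $\mu=Bm$ and $w=B\phi-\mu$, and let $I$ be the interval on which $w>0$. The function
$$\Phi(u)=K+\int_K^u\frac Dw$$
is an increasing bijection from $I$ onto $\mathbb R$. Define
$$\Psi(u)=\Phi(u)-u-\frac{f(u)}\mu=\frac{u-K}B\big(E(u,m)-B\big).$$

If $u=\Phi^{-1}(z+c)$, then $D\nabla u-B\phi\nabla c=w\nabla z-\mu\nabla c$. It is thus enough to find a domain $\omega$, a number $\tau>0$, and a solution with non-constant $u$ of the Neumann problem
$$-\nabla\cdot(w(u)\nabla z)=\tau h,\qquad-\Delta c=\tau(u-c),\tag{8}$$
where
$$h=f(u)+\mu(u-c)=\mu\big(z-\Psi(u)\big).$$
Rescaling then gives a steady state in $\Omega=\sqrt\tau\,\omega$.

Since $E(\cdot,m)$ blows up at the ends of $I$, there is $a'\in I$ beyond $a$, as seen from $K$, with $\Psi(a)\Psi(a')<0$. Let $J_2$ be the closed interval with ends $a$ and $a'$. We choose successively:

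- a number $Z$ with $0<Z<\min\{|\Psi(a)|,|\Psi(a')|\}$;
- an interval $J_1=[K-\delta,K+\delta]\subset I$, disjoint from $J_2$, on which $|\Psi|<Z$;
- volumes $V_1,V_2>0$ with $V_2\max_{J_2}|f|<V_1\min_\pm|f(K\pm\delta)|$.

**The domains.** Write $x=(x_1,x')$. Take two convex bodies of revolution about the $x_1$-axis, of volumes $V_1$ and $V_2$. We require them to agree near the origin with the two halves of the cone $|x'|<|x_1|$, and to be smooth elsewhere.

Fix a smooth positive function $H$ with $H(t)=|t|$ for $|t|\ge1$. For $|x_1|\le\varepsilon$, replace the cone by $|x'|<\varepsilon H(x_1/\varepsilon)$. For small $\varepsilon$ this gives a smooth connected domain $\omega$, which $\{x_1=0\}$ divides into $\omega_1$ and $\omega_2$, with $|\omega_i|\to V_i$. Let $[\varphi]_i$ denote the mean of $\varphi$ over $\omega_i$. Constants $C$ below do not depend on $\varepsilon$.

The neck is a dilation of a fixed shape. So $\omega_i$ is bi-Lipschitz equivalent, uniformly in $\varepsilon$, to the corresponding convex body truncated at $|x_1|=\varepsilon/2$. The Sobolev–Poincaré inequality for convex sets [5, Lemmas 7.12 and 7.16] then gives, for some $p>2$,
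$$\|\varphi-[\varphi]_i\|_{L^p(\omega_i)}\le C\|\nabla\varphi\|_{L^2(\omega_i)}.\tag{9}$$
In particular $\|\varphi\|_{L^p(\omega)}\le C\|\varphi\|_{H^1(\omega)}$. Let $A$ be a coefficient lying between fixed positive constants. By Moser iteration, weak Neumann solutions of $-\nabla\cdot(A\nabla\varphi)=k$ satisfy
$$\|\varphi\|_\infty\le C\big(\|k\|_\infty+\|\varphi\|_{L^2}\big).\tag{10}$$

Let $\chi$ minimise $\int_\omega|\nabla\chi|^2$ subject to $[\chi]_1=0$ and $[\chi]_2=1$, and call the minimum $\kappa>0$. Then
$$\int_\omega\nabla\chi\cdot\nabla\varphi=\kappa\big([\varphi]_2-[\varphi]_1\big)\qquad\text{for all }\varphi\in H^1(\omega).$$
Since $n\ge2$, a logarithmic cut-off around the neck shows that $\kappa\to0$ as $\varepsilon\to0$. By (9) and (10),
$$\|\chi-\mathbf 1_{\omega_2}\|_{L^2}\le C\sqrt\kappa,\qquad\|\chi\|_\infty\le C.$$
Set $\mathcal X=\{\varphi\in H^1(\omega):[\varphi]_1=[\varphi]_2=0\}$. Then $H^1(\omega)=\mathcal X\oplus\operatorname{span}\{1,\chi\}$.

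**A fixed point problem.** Consider parameters in a box,
$$\mathbf p=(u_1,u_2,z_0,\eta)\in J_1\times J_2\times[-Z,Z]\times[\eta_0,\eta_1],$$
where $0<\eta_0<\eta_1$ are fixed below. Consider also $\tilde z,\tilde c\in C(\overline\omega)$ with supremum norm at most $\sqrt\kappa$. Put $\tau=\eta\kappa$, $d=\Phi(u_2)-\Phi(u_1)$, and
$$z=z_0+\tilde z,\qquad c=\Phi(u_1)-z_0+d\chi+\tilde c,\qquad u=\Phi^{-1}(z+c).$$
The values of $u$ lie in a fixed compact subset of $I$, so $w(u)$ is bounded below by a positive constant. Moreover $\|u-u_i\|_{L^2(\omega_i)}\le C\sqrt\kappa$.

Let $\hat z,\hat c\in\mathcal X$ be the unique solutions of
$$\int w(u)\nabla\hat z\cdot\nabla\varphi=\tau\int h\varphi,\qquad\int\nabla\hat c\cdot\nabla\varphi=\tau\int(u-c)\varphi\qquad(\varphi\in\mathcal X).$$
By (9), their $H^1$ norms are at most $C\tau$. They solve Neumann problems whose right-hand sides contain additional Lagrange multipliers, constant on each $\omega_i$. Testing with $\chi$ and $1-\chi$ bounds these multipliers by $C\tau$. Hence (10) gives, for small $\varepsilon$,
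$$\|\hat z\|_\infty+\|\hat c\|_\infty\le C\tau\le\sqrt\kappa.$$

Let $e=\tau^{-1}\int w(u)\nabla\hat z\cdot\nabla\chi$, which is $O(\sqrt\kappa)$. We introduce four residuals, listed with their limits as $\varepsilon\to0$. The limits are uniform in $(\mathbf p,\tilde z,\tilde c)$:
$$\begin{aligned}R_1&=\textstyle\int f(u)&&\to\ V_1f(u_1)+V_2f(u_2),\\R_2&=\textstyle\int h\chi-e&&\to\ \mu V_2\big(z_0-\Psi(u_2)\big),\\R_3&=\textstyle\int h(1-\chi)+e&&\to\ \mu V_1\big(z_0-\Psi(u_1)\big),\\R_4&=\textstyle\mu d+\eta\big(\int f(u)\chi-e\big)&&\to\ \mu d+\eta V_2f(u_2).\end{aligned}$$

By our choices, for $j=1,2,3$ the limit of $R_j$ has strict and opposite signs on the two faces of the box where $p_j$ is extreme. The numbers $d$ and $f(u_2)$ have opposite signs and are bounded away from zero. So the same holds for $j=4$ if $\eta_0$ is small and $\eta_1$ is large.

Fix $\varepsilon$ so small that the $R_j$ inherit these signs. Choose signs so that $\pm R_j$ is positive on the upper face and negative on the lower one, and let $\Pi$ be the projection onto the box. The map
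$$(\mathbf p,\tilde z,\tilde c)\mapsto\big(\Pi(\mathbf p-(\pm R_j)_j),\hat z,\hat c\big)$$
sends our closed convex set into itself. It is continuous and compact by the De Giorgi–Nash estimates. Schauder's theorem gives a fixed point. As in the Poincaré–Miranda theorem, the signs exclude the faces, so all four residuals vanish there.

At this point both equations in (8) hold against $\mathcal X$. The first holds against $\chi$ and $1-\chi$ because $R_2=R_3=0$. In particular $\int h=0$, and $R_1=0$ gives $\int(u-c)=0$. Finally, $R_4-\eta R_2=0$ reads $\kappa d=\tau\int(u-c)\chi$, which is the second equation tested against $\chi$.

Thus (8) holds weakly, and classically by elliptic regularity. For small $\varepsilon$ the density $u$ is non-constant, since it is close in $L^2(\omega_i)$ to $u_i$ and $J_1\cap J_2=\emptyset$. ∎

### Proof of Theorem 3.3

**The inequalities and the equality case.** Theorems 3.1 and 3.2 give $B_-\le B^g\le B_+$. Next, observe that
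$$b(u)=\min_{0<m<\phi(u)}\Big(\frac{D(u)}{\phi(u)-m}+\frac{\rho^2u^2}m\Big).$$
At $u=K$ the unique minimiser is $m_c=\phi(K)\sqrt r/(\sqrt{D(K)}+\sqrt r)$. It follows that
$$E(K,m_c)=B^c,\qquad\partial_uE(K,m_c)=\tfrac12b'(K).$$
Hence $B_+\le B^c$, with strict inequality if $b'(K)\ne0$. If $b'(K)=0$, then $B_-=B^c$ by (4).

Put $\lambda=\sqrt{r/D(K)}$. The equation $b'(K)=0$ is
$$\frac{D'}D+\frac{2\lambda}K=(1+\lambda)\frac{\phi'}\phi\qquad\text{at }K.$$
Since $2/K-\phi'/\phi=D/\phi$ there, this is equivalent to (2).

**Steady states in a ball.** We use a transcritical bifurcation, in the spirit of the hexagonal branches of [9]. Let $\psi$ be the radial solution of $-\Delta\psi=\lambda\psi$ with $\psi(0)=1$. Let $\Omega$ be the ball whose radius is the first positive zero of $\psi'$.

We eliminate $c=(1-\Delta)^{-1}u$ and work with radial $C^{2,\alpha}$ functions satisfying the Neumann condition. At $u=K$ and $B=B^c$, the linearised operator multiplies an eigenfunction of $-\Delta$ with eigenvalue $k$ by $-D(K)(k-\lambda)^2/(1+k)$. Its kernel is therefore spanned by $\psi$, and its range is the orthogonal complement of $\psi$. The derivative in $B$ of the multiplier at $k=\lambda$ is $\lambda\phi(K)/(1+\lambda)\neq0$.

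The Crandall–Rabinowitz theorem [4] gives a smooth curve of steady states $u=K+\varepsilon\psi+O(\varepsilon^2)$, $B=B(\varepsilon)$, with $B(0)=B^c$. We test the terms of order $\varepsilon^2$ with $\psi$ and use $\int\psi|\nabla\psi|^2=\frac\lambda2\int\psi^3$. This gives
$$B'(0)\int_\Omega\psi^2=\frac{b'(K)}2\int_\Omega\psi^3.$$
The radial function $N=\psi'^2+\lambda\psi^2$ satisfies $N'=-2(n-1)\psi'^2/|x|$. Since $\psi'<0$ between the centre and the boundary,
$$\frac{3\lambda^2}2\int_\Omega\psi^3=-\int_\Omega N\Delta\psi=-2(n-1)\int_\Omega\frac{\psi'^3}{|x|}>0.$$
So $B'(0)\ne0$ when (2) fails, and one half of the curve lies below $B^c$. ∎

## Appendix C. Proof of Theorem 3.4

For constant $\sigma$ we have $D/(\phi-m)\ge P+ms^2$ and $m\langle s^2\rangle+ru/(Km)\ge2\rho\sigma$. Therefore
$$E(u,m)\ge\big\langle L(y,\sigma)/y\big\rangle(u).\tag{11}$$

**Construction of the entropy.** If $B_+=B^c$, Theorem 3.3 gives $B_-=B_+$ and there is nothing to prove. Assume $B_+<B^c$. Then (11) with $\sigma=\sigma_K$, together with (4), shows that $b'(K)(u_*-K)<0$. We construct $\sigma$ and $Q$ satisfying (5) with $B_0=B_+$, on three intervals.

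*On the side of $K$ opposite to $u_*$,* take $\sigma=\sigma_K$ and $Q=\int_K^u\max\{B_+-P,0\}$. There (4) gives $B_+-P\le2\rho\sigma_K=g'$, so (5) holds.

*Between $K$ and $u_*$,* take $s=s_*$ and $Q=\int_K^u(B_+-P)$. Then
$$\langle P\rangle=E(\cdot,m_*)-X-Y,\qquad\rho\bar\sigma=\sqrt{XY}.$$
So (3) is exactly the condition $|Q|\le|g|$, and (5) holds. Define
$$F=\langle P\rangle+2\rho\bar\sigma=E(\cdot,m_*)-\big(\sqrt X-\sqrt Y\big)^2,$$
$$R=g-\int_K^u(B_+-P)=(u-K)(F-B_+).$$
The condition $\partial_mE(u_*,m_*)=0$ means $X(u_*)=Y(u_*)$. Together with $\partial_uE(u_*,m_*)=0$, it gives $F(u_*)=B_+$ and $F'(u_*)=0$. Since $F\ge B_+$ on this interval, the one-sided derivatives satisfy
$$R(u_*)=R'(u_*)=0,\qquad(u_*-K)R''(u_*)\ge0.\tag{12}$$

*Beyond $u_*$,* keep $\sigma$ equal to the constant $u_*s_*(u_*)$, and continue $R=g-\int_K^u(B_+-P)$. With $\nu=\sqrt{-f/\xi}$, on both sides of $u_*$ we have
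$$R'=\nu s^2-f'/\nu+2s\sqrt D-\phi s^2-B_+.$$
The right-hand side is a smooth function of $(u,\xi,s)$. Its derivative in $s$ is $2(\nu-\phi)s+2\sqrt D$, which vanishes at $u_*$ because $\nu(u_*)=m_*$. Since $s$ is continuous at $u_*$, both $R'$ and $R''$ are continuous there. Thus (12) also holds from this side.

We claim that, beyond $u_*$, the function $g$ is nondecreasing and $ug'$ is convex. We have
$$g^2=4\rho^2K\,(u-K)\,(u\xi).$$
The function $u\xi$ is affine on this interval, with slope
$$\xi(u_*)+u_*s_*(u_*)^2=u_*\Big(s_*(u_*)^2-\frac{r(1-u_*/K)}{m_*^2}\Big)\ge0.$$
The two affine factors of $g^2$ are thus nondecreasing, and both have the sign of $g$. Hence $g'\ge0$.

Because $g^2$ is a product of real affine functions, $g''=-k/g^3$ for a constant $k\ge0$. Consequently
$$(ug')''=\frac{k\,(3ug'-2g)}{g^4}.$$
If $u<K$, this is nonnegative because $g<0\le g'$. If $u>K$, then $g/u=2\rho\sqrt{K(1-K/u)\xi}$ is increasing, so $ug'\ge g>0$. This proves the claim.

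It follows that $uR'=ug'+2\sigma\sqrt D-q\sigma^2-B_+u$ is convex beyond $u_*$. By (12), $R'\ge0$ there, that is, $B_+-P\le g'$. We extend $Q$ by $Q'=\max\{B_+-P,0\}$. Then $0\le Q'\le g'$ and $Q(u_*)=g(u_*)$, so (5) holds on the third interval too.

Lemma A.1 now gives convergence for all $B<B_+$, and Theorem 3.2 gives $B^g=B_+$.

**Verification near the surface (2).** Fix a triple as in the statement. We first check that $(K,m_c)$ is the only minimiser of $E$. By (4) and (11), a minimiser with $u\ne K$ would give equality in (11) with $\sigma=\sigma_K$. This requires $\sigma_K(q-m/y)=\sqrt D$ on an interval, which is impossible because the left side is strictly concave and the right side is convex.

By Fatou's lemma and $B_+\le B^c$, the minimisers for nearby parameters converge to $(K,m_c)$. The first hypothesis of the theorem and the right inequality in (3) follow by continuity.

For the left inequality, it is enough to prove $F''(K)>0$ at the fixed triple, where $F$ is computed with $s=s_*$ on both sides of $K$. Indeed, for nearby parameters $F$ is then convex between $K$ and $u_*$. Since $F(u_*)=B_+$ and $F'(u_*)=0$, we get $F\ge B_+$ there.

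Now $\sigma(y)=\sqrt D/(q-m_c/y)$ and $\sigma(K)=\sigma_K$. All quantities below are evaluated at $K$. Differentiating the formula for $\sigma$, and rewriting $b'(K)=0$ as $\partial_yL=L/K$, we obtain
$$\frac{\sqrt D}\sigma\sigma'=(\sqrt D)'-q'\sigma-\rho,\qquad2(\sqrt D)'-q'\sigma=\frac{\sqrt D}K-\rho.$$
Since $q'<0$, the first expression exceeds $(\sqrt D-3\sqrt r)/(2K)$. For $\gamma=1$ it equals $(1-2\sqrt r)/K$. Under either assumption on $r$, therefore, $\sigma'>0$.

Taylor expansion of the means gives
$$\langle P\rangle''=\frac{P''}3,\qquad\bar\sigma''=\frac{\sigma''}3-\frac{\sigma'}{3K}+\frac{\sigma'^2}{12\sigma}.$$
We differentiate $y(P+2\rho\sigma)=L(y,\sigma(y))$ twice, using $\partial_\sigma L=0$ and $\partial_yL=L/K$. This gives
$$K(P+2\rho\sigma)''=\partial_y^2L+2\sigma'\,\partial_y\partial_\sigma L-2q\sigma'^2.$$
Here $\partial_y\partial_\sigma L=2\sqrt D\,\sigma'/\sigma+4\rho$ and $q=(\sqrt D+\sqrt r)/\sigma$. Collecting terms,
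$$3KF''(K)=\partial_y^2L+6\rho\sigma'+\Big(2\sqrt D-\frac32\sqrt r\Big)\frac{\sigma'^2}\sigma>0,$$
since $L$ is convex in $y$ and $r<1\le D$. ∎
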